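\documentclass[10pt,aps,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\LF}{\left(}
\newcommand{\RF}{\right)}
\newcommand{\LT}{\left[}
\newcommand{\RT}{\right]}
\def\Ac{\mathcal{A}}
\def\Dc{\mathcal{D}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Mc{\mathcal{M}}
\def\Oc{\mathcal{O}}
\def\Pc{\mathcal{P}}
\def\Sc{\mathcal{S}}
\def\Ks{\mathsf{K}}
\def\Qs{\mathsf{Q}}
\def\tr{\mathrm{tr}}

\begin{document}

\title{Analytic infinite derivative gravity, $R^2$-like inflation and its four primordial bispectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
$R^2$ inflation is an exact solution of analytic infinite derivative gravity, where non-locality has been reported to give $f_{\rm NL}\sim O(1-10)$ and to break the single field consistency relation. We show that the form-factors held responsible for this drop out of the tree-level two- and three-point correlations, without any slow-roll approximation. We then compute the leading effect of the remaining Weyl form-factor on all four scalar and tensor bispectra. The correction to the scalar bispectrum is a single integral over this form-factor and vanishes in the squeezed limit. If the form-factor does not enhance the graviton propagator at time-like momenta, this correction to $f_{\rm NL}$ is below $2.5/N^2$ for every triangle and every scale of non-locality, $N$ being the number of $e$-foldings. The bispectra containing gravitons are fixed by the power spectra and their tilts, which gives the model a consistency relation with no free function in it.
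\end{abstract}

\maketitle

\section*{Introducing the model and the rules of computation}

Koshelev, Kumar and Starobinsky \cite{essay} proposed to use the cosmic microwave background (CMB) as a test of the analytic infinite derivative (AID) action
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\LF\frac{M_p^2}{2}R+\frac12R\,\Fc_R(\square)R+\frac12W_{\mu\nu\rho\sigma}\Fc_W(\square)W^{\mu\nu\rho\sigma}\RF .
\end{equation}
Here $M_p$ is the reduced Planck mass, $W$ is the Weyl tensor and the signature is $(-,+,+,+)$. The inflationary solution of local $R^2$ gravity \cite{Staro} with scalaron mass $M$ solves this theory provided
\begin{equation}\label{cond}
\Fc_R(M^2)=\Fc_1\equiv\frac{M_p^2}{6M^2}\,,\qquad \Fc_R'(M^2)=0\,.
\end{equation}
When the pivot scale exits the Hubble radius, $N$ $e$-foldings before the end of inflation, the curvature is $\bar R\approx12H^2\approx4NM^2$. Absence of ghosts at this curvature expresses $\Fc_R$ through an entire function $\gamma_S$, and $\Fc_W$ through an entire function $\gamma_T$ with $\gamma_T(0)=0$:
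\begin{equation}\label{FW}
\Fc_W(\square)=\Fc_1\bar R\;\frac{e^{\gamma_T\LF(\square-2\bar R/3)/\Mc_s^2\RF}-1}{\square-2\bar R/3}\,,
\end{equation}
where $\Mc_s$ is the scale of non-locality. We call this model I.

We also treat the later generalized action \cite{gen,genNG}, which we call model II. There the constant $\bar R$ in (\ref{FW}) is promoted to the Ricci scalar, the prefactor becomes $M_p^2/2+\Fc_1R$, and one adds
\begin{equation}\label{cubic}
\mathcal L_1(\square)R\;\mathcal L_2(\square)R\;\mathcal L_3(\square)R\,,\qquad
\Dc_1(\square)R\;\Dc_2(\square)W\;\Dc_3(\square)W\,,\qquad \mathcal L_i(M^2)=\Dc_1(M^2)=0\,.
\end{equation}
That action also admits a term cubic in $W$ with an independent coupling $\lambda_W$. We set $\lambda_W=0$ and say below what changes otherwise.

Our results are at tree level. The field equations are solved iteratively with retarded Green functions, starting from free scalaron and graviton fields in the Bunch--Davies vacuum, and correlators are evaluated outside the Hubble radius. Form-factors are understood as power series: integrations by parts and late-time limits are done term by term, and the series are summed at the end. This selects the branch of solutions connected to the local model, for which the earlier predictions were made. In one place, Eq.~(\ref{U}), the sum needs a definition, which we give there. Slow roll means an expansion in $1/N$ at fixed $H/\Mc_s$ and fixed $\Fc_W/\Fc_1$.

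\section*{From the exact background to non-Gaussianities}

Linear perturbations of (\ref{action}) were studied in \cite{Craps,KMRS,KKMR}. The scalar spectrum is that of the local model at leading order, while $\Fc_W$ rescales the tensor spectrum. As a result the tensor-to-scalar ratio $r$ and the tensor tilt $n_t$ can be adjusted freely, and a sharp test has to come from higher correlations. In \cite{KKMS,essay} the scalar bispectrum was reported to contain terms such as $N^{-2}\big[e^{\gamma_S(\bar R/4\Mc_s^2)}-1\big]$, which can be of order one and violate the Maldacena relation $f_{\rm NL}^{sq}=\frac5{12}(1-n_s)$ \cite{Malda,CZ}. In model II the reported values reach $f_{\rm NL}\sim O(10)$ \cite{genNG}. These computations neglect the Weyl term and leave tensor non-Gaussianities for future work.

Two other lines of work supply our tools. First, terms quadratic in the field equations can be removed by a field redefinition \cite{Anselmi} and do not change tree-level scattering amplitudes \cite{MC}. Modesto and Orlando \cite{MO} recently used such terms to construct a different non-local theory, designed to share all classical predictions of $R^2$ inflation. We apply this idea to the action (\ref{action}) itself, where it removes some of the non-locality but not all of it.

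Second, local Weyl couplings in inflation are well understood. The coupling $f(\phi)W^2$ changes the tensor tilt \cite{Weinberg,BLP}, and $W^3$ gives a second shape of the graviton bispectrum \cite{MP}. Similarly, in holography a few Weyl invariants suffice for the two- and three-point functions of the stress tensor \cite{Aros}. The effect of a Weyl form-factor on the scalar spectrum was recently estimated, in anomaly-driven inflation, by replacing it with a constant \cite{Hirano}. To our knowledge the bispectra generated by a full form-factor $\Fc_W(\square)$ have not been computed.

\section*{Decoupling of the scalar curvature form-factors}

{\it On the exact inflationary background and for any $\Fc_W$, the two- and three-point functions are unchanged if one replaces $\Fc_R$ by the constant $\Fc_1$ and deletes the terms (\ref{cubic}). Without Weyl terms, all tree-level $n$-point functions are those of local $R^2$ inflation.}

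We begin with a general fact that will be used twice. Let the equations of an action $S_0$ for the perturbations $\varphi$ be $\Ks\varphi+V(\varphi,\varphi)+\dots=0$, and add
\begin{equation}\label{null}
\Delta S=\int d^4x\sqrt{-g}\,X_1\Oc X_2\,,\qquad X_i=a_i\Ks\varphi+O(\varphi^2)\,,
\end{equation}
or a sum of such terms. Here $\Oc$ and $a_i$ are series in covariant derivatives, $\Oc$ may depend on the fields, and $a_i=0$ is allowed. The kinetic operator becomes $\Ks+\Ks\Qs\Ks$ with $\Qs=a_1^\dagger\Oc a_2+a_2^\dagger\Oc^\dagger a_1$, and its Green functions are
$$\Ks^{-1}-(1+\Qs\Ks)^{-1}\Qs\,.$$
The second term is local order by order, so it cancels between the retarded and advanced functions. The commutator is therefore unchanged, and so is the normalized free field $\varphi_1$, which obeys $\Ks\varphi_1=0$.

On $\varphi_1+\varphi_2$ both $X_i$ are of second order. The second-order equation is thus
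$$\Ks\varphi_2+V(\varphi_1,\varphi_1)+\Ks\big(a_1^\dagger\Oc X_2+a_2^\dagger\Oc^\dagger X_1\big)=0\,.$$
Let $\varphi_2^0$ be the retarded solution for $S_0$, and $X_i^0$ the values of $X_i$ on it. Since $X_i=X_i^0+a_i\Ks(\varphi_2-\varphi_2^0)$, the retarded solution is
\begin{equation}\label{shift}
\varphi_2=\varphi_2^0-(1+\Qs\Ks)^{-1}\big(a_1^\dagger\Oc X_2^0+a_2^\dagger\Oc^\dagger X_1^0\big)\,.
\end{equation}
Covariant derivatives do not lower the power of $k/aH$. Hence, if the $X_i^0$ decay outside the Hubble radius, $\Delta S$ does not affect two- and three-point functions. We call such a term redundant.

Now put $\Ec=(\square-M^2)R$. By (\ref{cond}), $\Fc_R-\Fc_1$ has a double zero at $M^2$, so
\begin{equation}
\int d^4x\sqrt{-g}\,R\,\Fc_R(\square)R=\int d^4x\sqrt{-g}\LT\Fc_1R^2+\Ec\,G_R(\square)\,\Ec\RT
\end{equation}
with analytic $G_R$. Likewise $\mathcal L_iR$ and $\Dc_1R$ are analytic operators acting on $\Ec$. Take for $S_0$ the local $R^2$ action plus the $\Fc_W$ term. Because $W^\mu{}_{\nu\rho\sigma}$ is invariant under a rescaling of the metric, the trace of the equations of $S_0$ is
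\begin{equation}\label{trace}
\Fc_1\Ec=O(W^2)\,.
\end{equation}
The background has $W=0$, so the linear part of $\Ec$ is a multiple of the trace of $\Ks\varphi$. The $G_R$ term and the terms (\ref{cubic}) then have the form (\ref{null}), with $X_1=\Ec$ and with $X_2$ equal to $\Ec$, to a bilinear in $\Ec$, or to a bilinear in $W$. By (\ref{trace}) each $X_i^0$ is zero or bilinear in the first-order Weyl tensor. The latter vanishes as $k/aH\to0$, since a frozen mode is locally a change of coordinates. This proves the first statement.

Without Weyl terms, (\ref{trace}) reads $\Ec=0$ exactly. The full non-linear solution of the local model then solves the non-local theory, a fact used for backgrounds in \cite{Craps,KMRS}. The metric is the same functional of the same free field, which proves the second statement.

It follows that the $\gamma_S$-dependent terms in $f_{\rm NL}$ of \cite{KKMS,essay}, and the $\mathcal L_i$-dependent terms of \cite{genNG}, cannot be present, however large the form-factors are.\footnote{The argument $\bar R/4$ in those results comes from treating $\partial_\tau\zeta$ as an eigenfunction of $\square$ with eigenvalue $M^2+\bar R/4$; see Eq.~(4.8) of \cite{KKMS} and Eq.~(4.20) of \cite{genNG}. The commutator behind this rule holds for the covector $\nabla_\mu\zeta$, not for one component regarded as a scalar. For a massless de Sitter mode $\partial_\tau\zeta\propto\tau e^{ik\tau}$, and the scalar $\square$ gives $\bar R/6$. We have not retraced the other steps of those computations, and our argument does not rely on this remark.} Only $\Fc_W$ is left.

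\section*{Two-point correlations in AID gravity (\ref{action}) and CMB}

Introduce the scalaron $u$ in the usual way, with $g_{\mu\nu}=e^{-u}\hat g_{\mu\nu}$ and $u=0$ at the pivot. The local part of the action becomes
\begin{equation}\label{EF}
\int d^4x\sqrt{-\hat g}\LT\frac{M_*^2}{2}\hat R-\frac34M_*^2(\partial u)^2-\frac{(M_*^2-M_p^2e^{-u})^2}{8\Fc_1}\RT,\qquad M_*^2=M_p^2+2\Fc_1\bar R\approx24\Fc_1H^2\,.
\end{equation}
The background has $\dot u\approx-H/N$ and slow-roll parameter $\epsilon_E\approx3/4N^2$. In terms of $u$ on flat slices, the curvature perturbation is $\zeta\approx N(\delta u+\delta u^2/2)$. For $N\to\infty$ the background is de Sitter space and $u$ is massless. In Appendix A we show that in this limit, through cubic order and up to redundant terms, the whole theory is
\begin{equation}\label{eff}
S=\int d^4x\sqrt{-\hat g}\left\{\frac{ZM_*^2}{2}\LT\hat R-6H^2-\frac{\beta}{4H^2}\,u\,\hat W^2+\frac{\kappa}{8H^4}\,\hat W^3\RT-\frac34M_*^2(\partial u)^2\right\},
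\end{equation}
where $W^2=W_{\mu\nu\rho\sigma}W^{\mu\nu\rho\sigma}$, $W^3=W_{\mu\nu}{}^{\rho\sigma}W_{\rho\sigma}{}^{\alpha\beta}W_{\alpha\beta}{}^{\mu\nu}$ and
\begin{equation}\label{Zbk}
Z=1-\frac{\Fc_W}{6\Fc_1}\bigg|_{\square=R/2}\,,\qquad \beta=\frac{d\ln Z}{d\ln R}\,,\qquad \kappa=-\frac{R\,\partial_\square\Fc_W}{12\Fc_1Z}\bigg|_{\square=R/2}\,,
\end{equation}
all at $R=\bar R$. Inserting (\ref{FW}) gives $Z=e^{\gamma_T}$ and $\kappa=\bar R\gamma_T'/2\Mc_s^2+3(1-1/Z)$, with $\gamma_T$ and $\gamma_T'$ taken at $-\bar R/6\Mc_s^2$. In model I, $Z$ depends on $R$ only through $\square=R/2$. In model II, $Z=e^{\gamma_T(-R/6\Mc_s^2)}$ along the trajectory, so $\beta=-\bar R\gamma_T'/6\Mc_s^2$. Therefore
\begin{equation}\label{kb}
\kappa=\beta\quad\text{(model I)}\,,\qquad\qquad \kappa=3\LF1-Z^{-1}-\beta\RF\quad\text{(model II)}\,.
\end{equation}

The tensor spectrum of (\ref{eff}) is $\Pc_T=1/(12\pi^2\Fc_1Z)$, with $Z$ taken at the Hubble radius exit. Since $d\ln R/d\ln k\approx-1/N$,
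\begin{equation}\label{rnt}
r\approx\frac{12}{N^2Z}\,,\qquad n_t=\frac{\beta}{N}+O(N^{-2})\,.
\end{equation}
This has the structure found in \cite{KMRS,KKMR}, and for constant $\Fc_W$ it gives the $r$ of \cite{ABP}. With the convention (\ref{FW}) the factor in $r$ is $e^{-\gamma_T(-\bar R/6\Mc_s^2)}$, rather than the $e^{-2\gamma_T(-\bar R/2\Mc_s^2)}$ quoted in \cite{essay}. The argument is fixed by the eigenvalue of $\square$ on the Weyl tensor of a graviton, which is $\bar R/2$.

Scalar perturbations have a Weyl tensor only at order $1/N$. It is not an eigenfunction of $\square$, so they probe the whole form-factor. Define
\begin{equation}\label{AD}
\Ac(z)=1+\frac{z\,\Fc_W\big((z+8)H^2\big)}{12\Fc_1}=e^{\gamma_T(zH^2/\Mc_s^2)}\,,\qquad D(z)=\frac{1-1/\Ac(z)}{z}\,,\qquad L=\partial_x(x^2-1)\partial_x\,.
\end{equation}
Appendix C shows that the scalar correlators depend on the single function
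\begin{equation}\label{U}
U(x)=D(-L)\frac1{1+x}=\int_0^\infty d\mu(\nu)\,D\LF\nu^2+\tfrac14\RF P_{-1/2+i\nu}(x)\,,\qquad d\mu=\frac{\pi\nu\tanh\pi\nu}{\cosh\pi\nu}\,d\nu\,.
\end{equation}
The second equality uses Mehler's formula $(1+x)^{-1}=\int d\mu\,P_{-1/2+i\nu}(x)$ \cite{Mehler} and the Legendre equation $-LP_{-1/2+i\nu}=(\nu^2+\frac14)P_{-1/2+i\nu}$. It is an identity for each term of the Taylor series of $D$. That series need not converge when applied to $(1+x)^{-1}$, and we define its sum by the integral, which is the usual spectral definition of a function of $L$. The integral converges, in particular, when
\begin{equation}\label{b}
b\equiv\sup_{w>0}\big|1-e^{-\gamma_T(w)}\big|<\infty\,.
\end{equation}
One has $b\le1$ whenever $\gamma_T\ge-\ln2$ on the positive axis. This includes $\gamma_T=w^{2n}$ and the asymptotically polynomial form-factors of \cite{Tomboulis,MO} with $\gamma_T\ge0$ on the real axis. It excludes $\gamma_T=-w$, for which we claim (\ref{U}) only as an expansion in $H/\Mc_s$.

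The scalar spectrum is
\begin{equation}\label{Ps}
\Pc_\zeta=\Pc_\zeta^{R^2}\LT1+\frac{U(1)}{N^2}+\dots\RT,\qquad |U(1)|\le\frac{\pi^2}{12}\,b\,,
\end{equation}
where dots denote higher orders in $1/N$. The tilt $n_s$ thus moves only at order $N^{-3}$. In this regime non-locality cannot account for the higher $n_s$ preferred by some recent data combinations \cite{ACT}.

\section*{Three-point correlations}

A prime on a correlator removes $(2\pi)^3\delta^3(\sum\mathbf k_a)$. We write $\langle\zeta\zeta\rangle'=A_\zeta/k^3$, $K=k_1+k_2+k_3$ and $k_{123}=k_1k_2k_3$, and define $f_{\rm NL}$ by $\langle\zeta\zeta\zeta\rangle'=\frac65f_{\rm NL}A_\zeta^2\sum k_a^3/k_{123}^3$. The local model has $f^{R^2}_{\rm NL}\approx5/6N$ \cite{Malda}. The leading non-local correction, derived in Appendix C for both models, is
\begin{equation}\label{fNL}
\delta f_{\rm NL}=\frac{5}{6N^2}\,\frac{k_1^3\,\Sc\LF\frac{k_2+k_3}{k_1},\frac{k_2-k_3}{k_1}\RF+\text{2 cyclic}}{k_1^3+k_2^3+k_3^3}\,,
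\end{equation}
\begin{equation}\label{shape}
\Sc(x,y)=\frac{3x^2y^2-x^2-y^2-1}{4}\,U+(1-3y^2)\LT\frac{x^2-y^2}{16}\,LU-\frac{x(x^2-1)}{4}\,U'\RT .
\end{equation}
This replaces the three values of $f_{\rm NL}$ in \cite{essay} by a formula for all triangles. It has three consequences, the first two of which are proved in Appendix D for $b<\infty$.

First, $\delta f_{\rm NL}$ vanishes in the squeezed limit, so the Maldacena relation holds at the order where non-locality first appears. Second, for every triangle and every $\Mc_s$,
\begin{equation}\label{bound}
|\delta f_{\rm NL}|\le\LF\frac{5\pi^2}{36}+\frac{25}{24}\RF\frac{b}{N^2}<\frac{2.5\,b}{N^2}\,,
\end{equation}
which is below $10^{-3}$ for $N=55$ and $b\le1$. This bounds the leading term (\ref{fNL}); we have not bounded higher orders in $1/N$ uniformly in the form-factor. Third, for $H\ll\Mc_s$ one has $D\approx\gamma_T'(0)H^2/\Mc_s^2$, and the equilateral value is $\delta f_{\rm NL}^{eq}\approx-\frac{55}{216}\gamma_T'(0)H^2/(N^2\Mc_s^2)$.

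We turn to gravitons. Let $\hat g_{ij}=a^2(e^h)_{ij}$ on flat slices and expand $h_{ij}$ in helicities $s=\pm$, with $e^s_{ij}=\sqrt2\,m_im_j$ and $\mathbf m=(\mathbf n\times\hat{\mathbf k}+is\,\mathbf n)/\sqrt2$. Here $\mathbf n$ is the unit normal to the momentum triangle, whose area we denote by $\Delta$. Then $\langle h^sh^s\rangle'=A_h/k^3$ with $A_h=H^2/ZM_*^2=rA_\zeta/4$. With
$$K_s=\sum_as_ak_a\,,\qquad I=K-\frac{k_1k_2+k_2k_3+k_3k_1}{K}-\frac{k_{123}}{K^2}\,,$$
the action (\ref{eff}) gives, at leading order (Appendix B),
\begin{align}
\langle h^{s_1}h^{s_2}h^{s_3}\rangle'&=A_h^2\,\frac{K_s^2\Delta^2}{\sqrt2\,k_{123}^2}\LT\frac{K_s^2I}{4k_{123}^3}-\frac{720\,\kappa}{K^6}\,\delta_{s_1s_2}\delta_{s_2s_3}\RT,\label{hhh}\\
\langle\zeta\,h^{s_2}h^{s_3}\rangle'&=-\frac{\beta}{2N}\,A_\zeta A_h\,\frac{(K+3k_1)(K-2k_1)^2}{K^2k_1^3k_2^2k_3^2}\,\delta_{s_2s_3}\,,\label{zhh}\\
\langle h^{s_1}\zeta\zeta\rangle'&=A_\zeta A_h\,\frac{2\sqrt2\,\Delta^2I}{k_1^2k_{123}^3}\,.\label{hzz}
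\end{align}
As a check, (\ref{zhh}) tends to $-n_tA_\zeta A_h/k_1^3k_2^3$ for $k_1\to0$, as the soft theorem of \cite{Malda} requires. For $\beta\sim1$ it is larger than in the local model by a factor of order $N$.

The shapes above belong to familiar local vertices \cite{Malda,MP,BLP}. What is new is that an arbitrary form-factor produces only these, with coefficients tied together by (\ref{kb}). For an equilateral triangle $I=17k/9$, and (\ref{kb}), (\ref{rnt}), (\ref{hhh}) together with $1-n_s\approx2/N$ give
\begin{equation}\label{consistency}
\frac{\langle h^+h^+h^+\rangle'}{\langle h^+h^+h^-\rangle'}\bigg|_{eq}=81-\frac{320}{17}\,\kappa\,,\qquad
\kappa=\begin{cases}\dfrac{2n_t}{1-n_s}&\text{(model I)},\\[3mm] 3-\dfrac{r}{(1-n_s)^2}-\dfrac{6n_t}{1-n_s}&\text{(model II)},\end{cases}
\end{equation}
up to terms that vanish as $N\to\infty$. Neither the form-factors nor $\Mc_s$ appear here. This relation takes the place of $r=-8n_t$, and it distinguishes the two models even when their power spectra agree. A non-zero $\lambda_W$ would shift $\kappa$, so that (\ref{consistency}) would measure it; the other correlators are unaffected at the order considered.

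Two limitations should be kept in mind. The graviton bispectra are suppressed by powers of $r$ and lie far below present sensitivities \cite{Philcox}. Also, in model I extra complex poles appear once the curvature departs from $\bar R$, and in model II renormalizability is in question \cite{MO}. Our tree-level analysis of the scalaron and the graviton does not address either problem.

{\it To conclude, non-locality enters the spectra and bispectra of $R^2$-like inflation only through the Weyl form-factor. It can change $r$, $n_t$ and the graviton bispectra substantially, but only in the correlated way expressed by (\ref{consistency}), and it leaves $f_{\rm NL}\approx5/6N$. Within the slow-roll expansion, a detection of primordial $f_{\rm NL}\sim O(1)$ would exclude these models instead of supporting them.}

\section*{Appendix A: Reduction of the Weyl term}

Let $C_{\nu\rho\sigma}=\nabla^\mu W_{\mu\nu\rho\sigma}$, and let $\cong$ denote equality up to a total derivative. We need the four-dimensional identity
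\begin{equation}\label{CGY}
W\LF\square-\tfrac12R\RF W\cong-4C^2-3W^3\,,
\end{equation}
known in Riemannian geometry \cite{CGY}. To derive it, use the Bianchi identity, which expresses $\nabla_\lambda W_{\mu\nu\rho\sigma}+\text{cyclic}(\lambda\mu\nu)$ as a sum of six terms of the form $gC$, whose square is $6C^2$. Thus
$$(\nabla W)^2=2C^2+2\nabla_\lambda W_{\mu\nu\rho\sigma}\nabla^\mu W^{\lambda\nu\rho\sigma}\cong4C^2-2W^{\lambda\nu\rho\sigma}[\nabla^\mu,\nabla_\lambda]W_{\mu\nu\rho\sigma}\,.$$
In four dimensions $W_{\mu\alpha\beta\gamma}W_\nu{}^{\alpha\beta\gamma}=\frac14g_{\mu\nu}W^2$, and $W^3$ is the only parity-even cubic Weyl invariant. The last contraction is therefore $c_1RW^2+c_2W^3$. The constant curvature part of the commutator gives $c_1=1/4$. On $dS_2\times S^2$ one has $\nabla W=0$, $W^2=R^2/3$ and $W^3=R^3/18$, so $c_2=-3/2$. This proves (\ref{CGY}).

Taking the divergence of the same Bianchi identity shows that, at linear order around de Sitter space, $Y\equiv(\square-6H^2)W$ is a combination of derivatives of $C$. In turn $C$ is a combination of derivatives of $\Gc_{\mu\nu}\equiv\hat R_{\mu\nu}-3H^2\hat g_{\mu\nu}$. So the linear parts of $\Gc$, $C$ and $Y$ all have the form $a\Ks\varphi$.

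Write $\Fc_W(\square)=f+f'(\square-6H^2)+(\square-6H^2)^2G_W(\square)$. By (\ref{CGY}), for any metric,
\begin{equation}\label{dec}
\tfrac12W\Fc_WW\cong\tfrac12\LT f+\tfrac12f'(R-12H^2)\RT W^2-\tfrac32f'W^3-2f'C^2+\tfrac12YG_WY\,.
\end{equation}
For the first term we use the Gauss--Bonnet identity and the conformal transformation of $R$:
$$\sqrt{-g}\,W^2\cong\sqrt{-\hat g}\LT-4H^2(\hat R-6H^2)+2\Gc_{\mu\nu}\Gc^{\mu\nu}-\tfrac23(\Gc^\mu_\mu)^2\RT,$$
$$R-12H^2e^u=e^u\LT\Gc^\mu_\mu+3\hat\square u-\tfrac32(\partial u)^2\RT .$$
The terms $C^2$, $YG_WY$, $\Gc\Gc$ and $(R-12H^2e^u)W^2$ have the form (\ref{null}). Their factors decay at late times on solutions of (\ref{eff}), because there $u$ freezes and $\hat g$ becomes locally de Sitter. They are therefore redundant. What remains, through cubic order, is
$$-2fH^2(\hat R-6H^2)+3H^2f'u\hat W^2-\tfrac32f'\hat W^3\,,$$
which with $M_*^2=24\Fc_1H^2$ gives (\ref{eff}) and (\ref{Zbk}).

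In model II there is also one insertion of $R-12H^2$ inside $\Fc_W$. Whatever the operator ordering, each $\square$ can be integrated by parts onto the Weyl tensor on its side of the insertion. It can then be replaced by $6H^2$ at the cost of a redundant term containing $Y$. This adds $6H^2\partial_R\Fc_W\,u\hat W^2$ and completes the total derivative in $\beta$. The same replacement turns the $\lambda_W$ term into a constant multiple of $\hat W^3$.

\section*{Appendix B: Vertices with gravitons}

Let $a=-1/H\tau$ and $v_k=(1-ik\tau)e^{ik\tau}$. A vertex contributes
\begin{equation}\label{inin}
\langle\varphi\cdots\varphi\rangle'=2\,{\rm Re}(iS_n)\prod_{a=1}^n\langle\varphi\varphi\rangle'_{k_a}\,,
\end{equation}
where $S_n$ is its part multilinear in $v_{k_1},\dots,v_{k_n}$ \cite{Malda}. The time integrals are $\int_{-\infty}^0\tau^ne^{iK\tau}d\tau=(-1)^nn!/(iK)^{n+1}$ and ${\rm Re}\,\big(i\int\tau^{-2}v_{k_1}v_{k_2}v_{k_3}d\tau\big)=I$. The polarization vectors obey
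$$\mathbf m_1\cdot\mathbf m_2=-\frac{K_s(K_s-2s_3k_3)}{4k_1k_2}\,,\qquad \mathbf m_1\cdot\mathbf k_2=\frac{\sqrt2\Delta}{k_1}\,,$$
and cyclic permutations. Hence $t\equiv\tr(e_1e_2e_3)=-K_s^2\Delta^2/\sqrt2k_{123}^2$, and $\tr(e_2e_3)=K^2(K-2k_1)^2/8k_2^2k_3^2$ for $s_2=s_3$.

For $N\to\infty$ the first-order lapse and shift vanish on flat slices. The two-derivative vertices in $\int d\tau d^3x$ are then \cite{Malda,Gao}
$$\tfrac14ZM_*^2a^2\LF h_{ik}h_{jl}-\tfrac12h_{ij}h_{kl}\RF\partial_k\partial_lh_{ij}+\tfrac34M_*^2a^2h_{ij}\partial_iu\,\partial_ju\,.$$
Summed over permutations, the contraction in the first is $2\sqrt2\,[(\mathbf m_2\cdot\mathbf m_3)(\mathbf m_1\cdot\mathbf k_2)+\text{cyclic}]^2=-K_s^2t/2$.

The comoving electric and magnetic parts of the Weyl tensor are $E=-\frac14(\partial_\tau^2+\partial_i^2)h$ and $B=\frac12{\rm curl}\,\partial_\tau h$, and
$$W^2=4a^{-4}\sum_\pm\tr(E\pm iB)^2\,,\qquad W^3=-8a^{-6}\sum_\pm\tr(E\pm iB)^3\,.$$
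On $h=v_ke^s$ one of $E\pm iB$ vanishes, depending on $s$, and the other equals $-ik^3\tau e^{ik\tau}e^s$. The Weyl vertices therefore need equal helicities. The four vertices give
\begin{align*}
hhh:\quad&{\rm Re}\,iS_3=-\frac{K_s^2I\,t}{8A_h}\,,&
W^3:\quad&{\rm Re}\,iS_3=\frac{360\,\kappa\,k_{123}^3\,t}{A_hK^6}\,,\\
huu:\quad&{\rm Re}\,iS_3=\frac{\sqrt2\,\Delta^2I}{A_uk_1^2}\,,&
uW^2:\quad&{\rm Re}\,iS_3=-\frac{2\beta\,k_2^3k_3^3(K+3k_1)}{A_hK^4}\,\tr(e_2e_3)\,,
\end{align*}
where $A_u=H^2/3M_*^2=A_\zeta/N^2$. Using (\ref{inin}) and $\zeta=N\delta u$ we obtain (\ref{hhh})--(\ref{hzz}).

\section*{Appendix C: The scalar sector}

Let $\phi=\sqrt{3/2}\,M_*u$, so that the background has $\dot{\bar\phi}^2=2\epsilon_EM_*^2H^2$. Take $d\hat s^2=-(1+2\Phi)dt^2+a^2(1-2\Psi)d\mathbf x^2$. At fixed $\delta\phi$, the first-order metric perturbation is $O(1/N)$ and the second-order one is $O(1)$. They enter the second-order equation for $\delta\phi$ multiplied by $\delta\phi$ and by $\dot{\bar\phi}$ respectively, so both act at order $1/N$. Non-linear terms of the Weyl action, its dependence on $u$, and departures of the background from de Sitter space each cost a further power of $1/N$. We thus need only the linear response of the scalar metric perturbations to a conserved source on de Sitter space.

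Write such a source as $T^0_0=-\rho$, $T^0_i=\partial_iq$, $T^i_j=p\,\delta_{ij}+(\partial_i\partial_j-\frac13\delta_{ij}\partial^2)\Pi$, with $\partial^2=\partial_i\partial_i$. Conservation and the Einstein equations read
\begin{gather}
\dot\rho+3H(\rho+p)+a^{-2}\partial^2q=0\,,\qquad \dot q+3Hq+p+\tfrac23\partial^2\Pi=0\,,\label{cons}\\
2M_*^2a^{-2}\partial^2\Psi=\rho-3Hq\,,\qquad M_*^2(\Psi-\Phi)=a^2\Pi\,.\label{Ein}
\end{gather}
The Weyl tensor is determined by $w=a^{-2}\partial^2(\Phi+\Psi)$, with $W^2=\frac43w^2$. In the local theory $w$ equals
\begin{equation}\label{w0}
w_0=(\rho-3Hq-\partial^2\Pi)/M_*^2\,.
\end{equation}

On orthonormal components, $\square=-\partial_t^2-3H\partial_t+\sum_i(a^{-1}\partial_i+H\mathsf B_i)^2$, where $\mathsf B_i$ are the boost generators. On the two self-dual halves of $W$ these act as plus or minus the spin-two matrices. Hence $\sum\mathsf B_i^2=6$, and the cross term is proportional to the helicity, which is zero here. The Weyl action is therefore $\frac23\int\sqrt{-\hat g}\,w\chi$ with $\chi=\Fc_W(\square+6H^2)w$, where from now on $\square$ is the scalar d'Alembertian.

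Comparing its variation with the coupling $-\rho\Phi-3p\Psi$, and using (\ref{cons}), we find that it acts as an extra source
$$\rho_W=3p_W=-\tfrac43a^{-2}\partial^2\chi\,,\qquad q_W=\tfrac43(\dot\chi+2H\chi)\,.$$
By (\ref{cons}) and (\ref{Ein}) this source shifts the potentials by
\begin{equation}\label{dPhi}
M_*^2\,\delta\Phi=-\tfrac43\chi+\tfrac32\dot\theta\,,\qquad M_*^2\,\delta\Psi=-\tfrac23\chi-\tfrac32H\theta\,,\qquad\theta=a^2\partial^{-2}q_W\,.
\end{equation}
Adding the two gives $w=w_0-2M_*^{-2}(\square-2H^2)\chi$. With $\hat z=\square/H^2-2$, this is
\begin{equation}
\Ac(\hat z)\,w=w_0\,,\qquad \chi=\frac{M_*^2}{2H^2}\,D(\hat z)\,w_0\,.
\end{equation}
For $w_0=0$ the first equation agrees with Eq.~(3.2) of \cite{KKMS}. The source $w_0$ is what was neglected there.

We shall see that $w_0$ is $\tau^2$ times a power series in $\tau$, a form which $\square$ preserves. So $\chi=O(\tau^2)$, $q_W=O(\tau^3)$ and $\theta=O(\tau)$. The shifts (\ref{dPhi}) thus vanish at late times, and the relation between $\zeta$ and $\delta\phi$ is that of the local model. By (\ref{cons}), their coupling to any second conserved source, marked by a tilde, is
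$$-\tilde\rho\,\delta\Phi-3\tilde p\,\delta\Psi=\tfrac43\tilde w_0\chi-M_*^{-2}a^{-3}\partial_t\LT a^3\LF\tfrac32\tilde\rho\,\theta+2\tilde q\chi\RF\RT .$$
In the retarded solution for $\delta\phi$ the second source contains the Green function. Then $a^3\tilde\rho$ and $a^3\tilde q$ are bounded at the upper limit of integration, and the boundary term vanishes. The whole effect of the Weyl term is therefore the vertex
\begin{equation}\label{dS}
\delta S=\frac{M_*^2}{3H^2}\int d^4x\sqrt{-\hat g}\;w_0\,D(\hat z)\,w_0\,.
\end{equation}

At first order $\rho=\dot{\bar\phi}(\delta\dot\phi-3H\delta\phi)$, $q=-\dot{\bar\phi}\,\delta\phi$ and $\Pi=0$. For $\delta\phi=v_{k_1}$ this gives
$$M_*^2w_0^{(1)}=\dot{\bar\phi}\,\dot v_{k_1}=-\dot{\bar\phi}Hk_1^2\tau^2e^{ik_1\tau}\,.$$
At second order the source is that of a free massless field. The part of (\ref{w0}) bilinear in $v_2=v_{k_2}$ and $v_3=v_{k_3}$ is
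$$M_*^2w_0^{(2)}=\dot v_2\dot v_3+\LT3(\hat{\mathbf k}_1\cdot\mathbf k_2)(\hat{\mathbf k}_1\cdot\mathbf k_3)-2\,\mathbf k_2\cdot\mathbf k_3\RT\frac{v_2v_3}{a^2}-\frac{3H}{k_1^2}\LT(\mathbf k_1\cdot\mathbf k_3)\dot v_2v_3+(\mathbf k_1\cdot\mathbf k_2)\dot v_3v_2\RT .$$
With $x=(k_2+k_3)/k_1$ and $y=(k_2-k_3)/k_1$ this equals $H^2k_1^2\tau^2e^{ixk_1\tau}\sum_{n=0}^2\alpha_n(-ik_1\tau)^n$, where
\begin{gather*}
\alpha_0=\tfrac14(3x^2y^2-x^2-y^2-1)\,,\qquad \alpha_1=\tfrac18x\,(x^2+7y^2-2-3x^2y^2-3y^4)\,,\\
\alpha_2=\tfrac1{16}(x^2-y^2)(x^2-1)(1-3y^2)\,.
\end{gather*}

For the time integral we trade $\square$ for a differential operator in the momenta, a device borrowed from the cosmological bootstrap \cite{bootstrap}. On a mode of momentum $k$, $\tau^{-2}\hat z(\tau^2g)=-\partial_\tau(\tau^2\partial_\tau g)-k^2\tau^2g$. This operator is symmetric with respect to $d\tau$ and acts on $e^{ixk\tau}$ as $-L$. Consequently
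\begin{equation}
\int_{-\infty}^0d\tau\,e^{ixk\tau}\,\tau^{-2}D(\hat z)\big[\tau^2e^{ik\tau}\big]=\frac{U(x)}{ik}\,,
\end{equation}
and each factor $-ik\tau$ becomes $-\partial_x$. Letting $D$ act on $w_0^{(1)}$ in (\ref{dS}), we find
$$iS_2=\frac{2\dot{\bar\phi}^2k^3}{3M_*^2H^4}\,U(1)\,,\qquad iS_3=-\frac{2\dot{\bar\phi}}{3M_*^2H^3}\LT k_1^3\LF\alpha_0U-\alpha_1U'+\alpha_2U''\RF+\text{2 cyclic}\RT .$$
Substituting $(x^2-1)U''=LU-2xU'$ turns the inner bracket into (\ref{shape}). Finally use (\ref{inin}) with $\langle\delta\phi\,\delta\phi\rangle'=H^2/2k^3$ and $\zeta=-H\delta\phi/\dot{\bar\phi}$:
\begin{equation}\label{dB}
\frac{\delta\Pc_\zeta}{\Pc_\zeta}=\frac43\epsilon_EU(1)\,,\qquad \delta\langle\zeta\zeta\zeta\rangle'=\frac43\epsilon_E\,\frac{A_\zeta^2}{k_{123}^3}\LT k_1^3\,\Sc(x,y)+\text{2 cyclic}\RT .
\end{equation}
With $\frac43\epsilon_E=N^{-2}$ these are (\ref{Ps}) and (\ref{fNL}).

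\section*{Appendix D: Bounds and a check}

Let $P=P_{-1/2+i\nu}$ and $z=\nu^2+\frac14$. Laplace's integral gives $|P(x)|\le P_{-1/2}(x)\le1$ for $x\ge1$. Then $|LP|\le z$, and integrating from $1$ gives $|(x^2-1)P'|\le z(x-1)$. For a triangle $x\ge1\ge|y|$, so $|\alpha_0|\le x^2/2$ and $|1-3y^2|\le2$. The right side of (\ref{shape}), with $P$ in place of $U$, is therefore at most $x^2(\frac12+\frac58z)$ in modulus.

Mehler's formula at $x=1$ gives $\int d\mu=\frac12$. The function $j(x)=\int d\mu\,P/z$ solves $-Lj=(1+x)^{-1}$, is regular at $1$ and decays at infinity, so
$$\int\frac{d\mu}{z}=j(1)=\int_1^\infty\frac{\ln[(1+x)/2]}{x^2-1}\,dx=\frac{\pi^2}{12}\,.$$
Since $|D(z)|\le b/z$, we obtain the bound in (\ref{Ps}) and
\begin{equation}\label{Sb}
|\Sc(x,y)|\le b\,x^2\LF\frac{\pi^2}{24}+\frac5{16}\RF .
\end{equation}
The inequality $k_1(k_2+k_3)^2+\text{2 cyclic}\le4\sum k_a^3$ then gives (\ref{bound}).

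When $k_1\to0$, the first term in (\ref{fNL}) tends to zero by (\ref{Sb}). In the other two, $(x,y^2)\to(1,1)$. There all three coefficients in (\ref{shape}) vanish while $U$, $U'$ and $LU$ stay bounded. Hence $\delta f_{\rm NL}\to0$.

An independent check is available for constant $\Fc_W$, at first order in $1-Z$, where $D=(1-Z)/2$. The Gauss--Bonnet identity and the Einstein equations then turn the Weyl term into a local scalar Lagrangian containing $2\Fc_W(\partial\phi)^4/3M_*^4$ \cite{Weinberg}. This model has $c_s^{-2}-1=\frac83\epsilon_E(1-Z)$, first slow-roll parameter $r/16=\epsilon_E/Z$, and unchanged $n_s$. The known single field bispectrum \cite{Malda,Chen} gives for it
$$\delta\langle\zeta\zeta\zeta\rangle'=\epsilon_E(1-Z)\frac{A_\zeta^2}{k_{123}^3}\LT-\frac16\sum_ak_a^3+\frac12\sum_{a\ne c}k_ak_c^2-\frac{20}{3K}\sum_{a<c}k_a^2k_c^2+\frac{16}{3K^2}\sum_{a\ne c}k_a^2k_c^3\RT .$$
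The bracket equals $-11/18$ for $(k_1,k_2,k_3)=(1,1,1)$ and $-1$ for $(2,1,1)$. With $U=(1+x)^{-1}$, the sum $k_1^3\Sc+\text{2 cyclic}$ equals $-11/12$ and $-3/2$ on these triangles. Multiplying by $\frac43\epsilon_ED=\frac23\epsilon_E(1-Z)$, as (\ref{dB}) prescribes, reproduces both values.

\begin{thebibliography}{99}
\bibitem{essay} A.~S.~Koshelev, K.~S.~Kumar and A.~A.~Starobinsky, ``Analytic infinite derivative gravity, $R^2$-like inflation, quantum gravity and CMB,'' arXiv:2005.09550.
\bibitem{Staro} A.~A.~Starobinsky, Phys. Lett. B {\bf 91}, 99 (1980).
\bibitem{gen} A.~S.~Koshelev, K.~S.~Kumar and A.~A.~Starobinsky, JHEP {\bf 07}, 146 (2023), arXiv:2209.02515.
\bibitem{genNG} A.~S.~Koshelev, K.~S.~Kumar and A.~A.~Starobinsky, JHEP {\bf 07}, 094 (2023), arXiv:2210.16459.
\bibitem{Craps} B.~Craps, T.~De~Jonckheere and A.~S.~Koshelev, ``Cosmological perturbations in non-local higher-derivative gravity,'' arXiv:1407.4982.
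\bibitem{KMRS} A.~S.~Koshelev, L.~Modesto, L.~Rachwal and A.~A.~Starobinsky, JHEP {\bf 11}, 067 (2016), arXiv:1604.03127.
\bibitem{KKMR} A.~S.~Koshelev, K.~S.~Kumar and A.~A.~Starobinsky, JHEP {\bf 03}, 071 (2018), arXiv:1711.08864.
\bibitem{KKMS} A.~S.~Koshelev, K.~S.~Kumar, A.~Mazumdar and A.~A.~Starobinsky, JHEP {\bf 06}, 152 (2020), arXiv:2003.00629.
\bibitem{Malda} J.~M.~Maldacena, JHEP {\bf 05}, 013 (2003), arXiv:astro-ph/0210603.
\bibitem{CZ} P.~Creminelli and M.~Zaldarriaga, JCAP {\bf 10}, 006 (2004), arXiv:astro-ph/0407059.
\bibitem{Anselmi} D.~Anselmi, Class. Quant. Grav. {\bf 20}, 2355 (2003), arXiv:hep-th/0212013.
\bibitem{MC} L.~Modesto and G.~Calcagni, ``Tree-level scattering amplitudes in nonlocal field theories,'' arXiv:2107.04558.
\bibitem{MO} L.~Modesto and L.~Orlando, ``Ultraviolet completion of the inflationary paradigm,'' arXiv:2603.01722.
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. D {\bf 77}, 123541 (2008), arXiv:0804.4291.
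\bibitem{BLP} D.~Baumann, H.~Lee and G.~L.~Pimentel, ``High-scale inflation and the tensor tilt,'' arXiv:1507.07250.
\bibitem{MP} J.~M.~Maldacena and G.~L.~Pimentel, JHEP {\bf 09}, 045 (2011), arXiv:1104.2846.
\bibitem{Aros} R.~Aros, F.~Bugini, D.~E.~Diaz and C.~N\'u\~nez-Barra, arXiv:2603.00321.
\bibitem{Hirano} S.~Hirano, ``From the old to the new Starobinsky inflation,'' arXiv:2610.00401.
\bibitem{ABP} D.~Anselmi, E.~Bianchi and M.~Piva, JHEP {\bf 07}, 211 (2020), arXiv:2005.10293.
\bibitem{Mehler} F.~G.~Mehler, Math. Ann. {\bf 18}, 161 (1881).
\bibitem{Tomboulis} E.~T.~Tomboulis, ``Superrenormalizable gauge and gravitational theories,'' arXiv:hep-th/9702146.
\bibitem{ACT} T.~Louis {\it et al.} (ACT Collaboration), JCAP {\bf 11}, 062 (2025).
\bibitem{Philcox} O.~H.~E.~Philcox and M.~Shiraishi, ``Non-Gaussianity beyond the scalar sector,'' arXiv:2409.10595.
\bibitem{CGY} S.-Y.~A.~Chang, M.~J.~Gursky and P.~C.~Yang, Publ. Math. IH\'ES {\bf 98}, 105 (2003).
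\bibitem{Gao} X.~Gao, T.~Kobayashi, M.~Yamaguchi and J.~Yokoyama, Phys. Rev. Lett. {\bf 107}, 211301 (2011), arXiv:1108.3513.
\bibitem{bootstrap} N.~Arkani-Hamed, D.~Baumann, H.~Lee and G.~L.~Pimentel, JHEP {\bf 04}, 105 (2020), arXiv:1811.00024.
\bibitem{Chen} X.~Chen, M.-x.~Huang, S.~Kachru and G.~Shiu, JCAP {\bf 01}, 002 (2007), arXiv:hep-th/0605045.
\end{thebibliography}

\end{document}
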